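\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Ck}{\mathcal C(\kappa)}
\newcommand{\D}{\mathcal D}
\newcommand{\MM}{\mathfrak M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dsum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{An asymptotic form of Hal\'asz's theorem over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hal\'asz inequality of Granville, Harper and Soundararajan over $\mathbb F_q[x]$ holds on each arc of the circle separately. This turns their upper bound into an asymptotic formula. For every multiplicative function in their class $\Ck$, the mean value in degree $n$ is given by $J$ short arcs with an error $O(n^{\kappa\lambda_J-1})$, where $\lambda_J=(\sqrt J+1)/(J+\sqrt J+1)$. The error term is best possible if and only if there is a perfect difference set of order $J$, and so in particular whenever $J$ is a prime power. We also prove a formula of Wirsing's type for complex-valued functions, with a sharp threshold, and find the exact order of magnitude in the Lipschitz problem.
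\end{abstract}

\maketitle

\section{Introduction}

We first fix notation, following \cite{GHSff}. The remaining parts of the introduction state our results and compare them with earlier work.

\subsection{Multiplicative functions over function fields}

Write $\mathcal M_n$ for the set of monic polynomials of degree $n$ in $\mathbb F_q[x]$. Put $\Lambda(F)=\deg P$ when $F$ is a power of an irreducible $P$, and $\Lambda(F)=0$ otherwise, so that $\sum_{F\in\mathcal M_n}\Lambda(F)=q^n$. For a multiplicative function $f$ with $f(1)=1$, define $\Lambda_f$ by $f(F)\deg F=\sum_{D\mid F}\Lambda_f(D)f(F/D)$. Given $\kappa>0$, the class $\Ck$ consists of those $f$ with $|\Lambda_f|\le\kappa\Lambda$. The averages
\[
\sigma(n)=\frac1{q^n}\sum_{F\in\mathcal M_n}f(F),\qquad
\chi(n)=\frac1{q^n}\sum_{F\in\mathcal M_n}\Lambda_f(F)
\]
then satisfy $|\chi(n)|\le\kappa$ and
\begin{equation}\label{gen}
\sum_{n\ge0}\sigma(n)z^n=\exp\Big(\sum_{k\ge1}\frac{\chi(k)}kz^k\Big).
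\end{equation}
For real $K\ge1$ we use the truncated Euler product
\[
\F_K(z)=\exp\Big(\sum_{k<K}\frac{\chi(k)}kz^k\Big).
\]
Thus $\F_n(z)$ is the function denoted by $\F^\perp(z/q)$ in \cite{GHSff}. As usual $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to the nearest integer. Unless we say otherwise, implied constants depend only on $\kappa$ and, where it occurs, on $J$.

\subsection{Hal\'asz's Theorem on arcs}

Granville, Harper and Soundararajan \cite[Theorem 1.1]{GHSff} proved that every $f\in\Ck$ satisfies
\begin{equation}\label{old}
|\sigma(n)|\le\frac{\kappa^2}n\int_0^1\Big(\max_{|z|=\sqrt t}|\F_n(z)|\Big)\frac{1-t^{n-1}}{1-t}\,dt+\frac\kappa n .
\end{equation}
Hence $\sigma(n)\ll(1+M)e^{-M}n^{\kappa-1}$, where $\max_{|z|=1}|\F_n(z)|=e^{-M}(2n)^\kappa$. Over the integers the corresponding bound is known to have the right order in general \cite{GSDecay}. Over function fields, Afshar \cite{Afshar} improved it for smoothly supported functions and studied when it is attained.

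The estimate \eqref{old} does not say which parts of the circle produce the mean value. Our first theorem shows that any arcs may be removed from the maximum, once their share of Cauchy's integral is taken as a main term.

\begin{theorem}\label{local}
Let $f\in\Ck$, and let $N\ge2$ and $1\le n\le N$ be integers. Let $\MM\subset\mathbb R/\mathbb Z$ be a union of $\nu\ge0$ open arcs, with complement $\mm$. Then
\begin{multline*}
\Big|\sigma(n)-\int_{\MM}\F_N(e(\theta))e(-n\theta)\,d\theta\Big|\\
\le\frac{\kappa^2+C\nu}n\int_0^1\Big(\max_{\theta\in\mm}|\F_N(\sqrt t\,e(\theta))|\Big)\frac{1-t^{N-1}}{1-t}\,dt+\frac\kappa n ,
\end{multline*}
where $C$ depends only on $\kappa$, and an empty maximum is $0$.
\end{theorem}

The case $\nu=0$, $N=n$ is exactly \eqref{old}. No smoothing is needed, and there is no condition on the lengths or positions of the arcs.

\subsection{Asymptotic formulae for mean values}

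A good choice of arcs saves a power of $n$ for every $f$. For an integer $J\ge1$ put
\[
\lambda_J=\frac{\sqrt J+1}{J+\sqrt J+1},\qquad
\delta_J=\frac1{2\sqrt J\,(J+1)(J+\sqrt J+1)^4}.
\]
The numbers $\lambda_1=\frac23$, $\lambda_2=0.5469\ldots$, $\lambda_3=0.4766\ldots$, $\lambda_4=\frac37,\ldots$ decrease strictly to $0$.

\begin{theorem}\label{main}
Let $f\in\Ck$, let $J\ge1$ and $N\geq 2$ be integers, and let $2\le y\le N$. There is a union $\MM$ of at most $J$ arcs, each of length $2/y$, such that for all $1\le n\le N$
\begin{equation}\label{asymp}
\sigma(n)=\int_{\MM}\F_N(e(\theta))e(-n\theta)\,d\theta
+O\Big(\frac{N^{\kappa\lambda_J}}n+\frac{y^\kappa}n\Big(\frac Ny\Big)^{\kappa(\lambda_J-\delta_J)}\Big).
\end{equation}
In particular, if $y\le N^{\delta_J}$ and $N/2\le n\le N$, the error is $O(n^{\kappa\lambda_J-1})$.
\end{theorem}

For example, when $\kappa=1$ a single short arc gives $\sigma(n)$ to within $O(n^{-1/3})$, and four arcs give it to within $O(n^{-4/7})$.

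Whether the exponent can be lowered is a question of finite geometry. A \emph{perfect difference set of order $J$} is a set of $J+1$ residues modulo
\[
m=J^2+J+1
\]
whose differences represent each non-zero residue exactly once. Such sets exist for $J=1$ and, by Singer's theorem \cite{Singer}, for every prime power $J$.

\begin{theorem}\label{sharp}
Let $J\ge1$ and $\kappa>0$.

{\rm(i)} Suppose there is a perfect difference set of order $J$. Then there is an $f\in\Ck$ such that, for all large $N$ and every union $\MM$ of at most $J$ arcs, each of length at most $1/(2m)$,
\[
\max_{N/2\le n\le N}\Big|\sigma(n)-\int_{\MM}\F_N(e(\theta))e(-n\theta)\,d\theta\Big|\gg N^{\kappa\lambda_J-1}.
\]

{\rm(ii)} If there is no such set, then the term $N^{\kappa\lambda_J}/n$ may be deleted from \eqref{asymp}.
\end{theorem}

In case (ii) we do not determine the best exponent. Applying (i) to the next prime power shows that, for short arcs, it is $\kappa\lambda-1$ with $\lambda\sim\lambda_J$ as $J\to\infty$. Deciding for which $J$ one has $\lambda=\lambda_J$ would settle the prime power conjecture for perfect difference sets, for which see \cite{Peluse}.

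The closest earlier statement concerns the integers. In \cite[Section 1.1]{GHS}, Granville, Harper and Soundararajan announced that $\sum_{n\le x}f(n)$ is given by Perron integrals over $O_\epsilon(1)$ short intervals, with an error $O(x/(\log x)^{1-\epsilon})$. We know of no published proof, and the number of intervals is not specified there. In the related problem of removing $J$ Dirichlet characters, \cite[Theorem 1.8]{GHS} has the larger exponent $1/\sqrt{J+1}$ in place of $\lambda_J$, and an extra logarithm. The value $\frac23$ occurs in the repulsion lemma for two characters of Balog, Granville and Soundararajan \cite[Lemma 3.3]{BGS}. Klurman and Mangerel \cite{KM} recently proved an asymptotic formula of Hal\'asz type for logarithmic means.

The main terms can be evaluated as soon as $\chi$ has mean values at the relevant points. Here $\gamma$ is Euler's constant.

\begin{theorem}\label{wirsing}
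Let $f\in\Ck$, and let $\theta_1,\dots,\theta_J\in\mathbb R/\mathbb Z$ be distinct. Suppose that for each $j$
\[
\lim_{K\to\infty}\frac1K\sum_{k\le K}\chi(k)e(k\theta_j)=\alpha_j,\qquad\text{where}\quad\re\alpha_j>\kappa\lambda_J .
\]
Then, as $n\to\infty$,
\[
\sigma(n)=\frac1n\sum_{j=1}^J\Big(\frac{e^{-\gamma\alpha_j}}{\Gamma(\alpha_j)}+o(1)\Big)\F_n(e(\theta_j))\,e(-n\theta_j).
\]
If there is a perfect difference set of order $J$, this can fail when all $\alpha_j=\kappa\lambda_J$.
\end{theorem}

Thus Wirsing's formula holds whenever $\chi$ has a mean value with real part exceeding $\frac23\kappa$. No rate of convergence is required, and nothing is assumed at other points of the circle. For complex-valued functions, the theorems of Wirsing \cite{Wirsing} and Hal\'asz \cite{Halasz} measure the error against the mean of a non-negative majorant. Here the main term may be smaller than that mean by a power of $n$.

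\subsection{Lipschitz-type theorems}

Let $1\le\ell\le n$, let $h$ be the least odd positive integer not dividing $\ell$, and put $c_h=1/(h\sin\frac\pi{2h})$. For $\kappa=1$, and $\theta$ maximizing $|\F_n(e(\theta))|$, Theorem 1.3 of \cite{GHSff} states that
\begin{equation}\label{oldlip}
\sigma(n+\ell)e(\ell\theta)-\sigma(n)\ll\Big(\frac\ell n\Big)^{1-\frac2\pi}\log\frac{2n}\ell+\frac{(\log n)^{O(1)}}{n^{1-c_h}} .
\end{equation}
The first logarithm is also present over the integers; see \cite[Theorem 4]{GSDecay} and \cite[Theorem 1.5]{GHS}. We find the exact order for all $\kappa$, $n$ and $\ell$. Put
\[
\Pi_K(\alpha)=\exp\Big(\kappa\sum_{k<K}\frac{|\cos\pi k\alpha|}k\Big),\qquad
L(n,\ell)=\max_\alpha\|\ell\alpha\|\,\Pi_n(\alpha).
\]
For $\kappa=1$ this maximum was introduced, up to a constant factor, in \cite[Section 5]{GHSff}.

\begin{theorem}\label{lip}
Let $f\in\Ck$, $n\ge2$ and $1\le\ell\le n$, and let $\theta$ maximize $|\F_n(e(\theta))|$. Then
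\begin{equation}\label{lipupper}
\sigma(n+\ell)e(\ell\theta)-\sigma(n)\ll L(n,\ell)/n .
\end{equation}
For every such $n$ and $\ell$ there is an $f\in\Ck$ with $\big||\sigma(n+\ell)|-|\sigma(n)|\big|\gg L(n,\ell)/n$. Moreover, with $\rho=\min(1,\kappa(1-\frac2\pi))$,
\begin{equation}\label{Lsize}
\Big(\frac\ell n\Big)^\rho\ll\frac{L(n,\ell)}{n^\kappa}\ll\Big(\frac\ell n\Big)^\rho+\Big(\frac hn\Big)^{\kappa(1-c_h)} .
\end{equation}
\end{theorem}

In particular the right side of \eqref{oldlip} may be replaced by $(\ell/n)^{1-2/\pi}+(h/n)^{1-c_h}$.

\section{Some Examples and Remarks}

\noindent Here we record some elementary estimates for later use, and two examples.
\medskip

\noindent{\bf Remark 1}. Any sequence with $|\chi(k)|\le\kappa$ arises from some $f\in\Ck$: take $\Lambda_f(F)=\chi(\deg F)\Lambda(F)$. By \eqref{gen}, $|\sigma(n)|\le\binom{n+\kappa-1}n\ll n^{\kappa-1}$, and replacing $\chi(k)$ by $\chi(k)e(k\theta)$ replaces $\sigma(n)$ by $\sigma(n)e(n\theta)$. These observations are from \cite{GHSff}.
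\medskip

\noindent{\bf Remark 2}. For $1\le K\le K'$ and $|z|\le1$ we have
\begin{equation}\label{growth}
\big|\log|\F_{K'}(z)|-\log|\F_K(z)|\big|\le\kappa\log(K'/K)+O(1).
\end{equation}
Also $|\F_K(e(\theta))|\asymp|\F_K(e(\theta'))|$ when $\|\theta-\theta'\|\le1/K$. Given $N\ge2$ and $0\le r\le1$, put $K(r)=\min(N,1/(1-r))$. Both $\sum_{k<K(r)}(1-r^k)/k$ and $\sum_{K(r)\le k<N}r^k/k$ are at most $1$, so
\begin{equation}\label{radius}
|\F_N(re(\theta))|\asymp|\F_{K(r)}(e(\theta))| .
\end{equation}
Throughout, $\sum^*$ denotes a sum over $K=1,2,4,8,\dots$. For each such $K\le N$, the set of $t$ with $K\le K(t)<2K$ has measure $\asymp1/K$. Since $(1-t^{N-1})/(1-t)\asymp K(t)\asymp K(\sqrt t)$, it follows that
\begin{equation}\label{dyadic}
\int_0^1\Big(\max_{\theta\in\mm}|\F_N(\sqrt t\,e(\theta))|\Big)\frac{1-t^{N-1}}{1-t}\,dt
\asymp\dsum_{K\le N}\max_{\theta\in\mm}|\F_K(e(\theta))| .
\end{equation}

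\noindent{\bf Remark 3}. Splitting the sum at $1/\|\alpha\|$ and using partial summation gives the familiar estimate $\sum_{k<v}e(k\alpha)/k=\log\min(v,1/\|\alpha\|)+O(1)$. Hence, uniformly in $\alpha$ and $1\le u\le v$,
\begin{equation}\label{logsum}
\sum_{u\le k<v}\frac{e(k\alpha)}k=\int_u^v\mathbf 1_{\|\alpha\|\le1/t}\,\frac{dt}t+O(1).
\end{equation}

\noindent{\bf Example 4}. Let $\chi(k)=\alpha$ for all $k$, where $\re\alpha>0$. Then $\sigma(n)=\binom{n+\alpha-1}n\sim n^{\alpha-1}/\Gamma(\alpha)$ and $\F_n(1)\sim(e^\gamma n)^\alpha$. This explains the constant in Theorem \ref{wirsing}. By Remark 3,
\begin{equation}\label{model}
|\F_K(e(\theta))|\ll_\alpha\min(K,1/\|\theta\|)^{\re\alpha}\le(K/\|\theta\|)^{\frac12\re\alpha}.
\end{equation}

\noindent{\bf Example 5}. Let $\chi(k)=1$ if $3\mid k$ and $\chi(k)=-1$ otherwise, as in \cite[Section 6]{GHSff}. The series \eqref{gen} is $(1-z)(1-z^3)^{-2/3}$. Both sequences $\chi(k)e(\pm k/3)$ have mean $\frac23$, and each of the points $\pm\frac13$ contributes $\asymp n^{-1/3}$ to $\sigma(n)$. One short arc must miss one of them. This is the case $J=1$ of Theorem \ref{sharp}(i), with the difference set $\{1,2\}$ modulo $3$.

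\section{Proof of Theorem \ref{local}}

\noindent The proof of \eqref{old} in \cite{GHSff} rests on an integral of a product of three generating functions around a full circle. We use the same triple product. The new point is that the identity holds separately on each ray, up to an exact derivative that can be bounded on that ray.

Fix $1\le n\le N$ and write $\F=\F_N$. Put $c=\chi(n)$ if $n<N$, and $c=0$ if $n=N$. Define
\[
X(z)=\sum_{1\le k<N}\chi(k)z^k,\quad
Y_n(z)=\sum_{1\le j<n}\chi(n-j)z^j,\quad
Z(z)=\sum_{1\le j<N-n}\chi(n+j)z^j .
\]
Thus $z\F'(z)=\F(z)X(z)$, and $z^{-n}X(z)=Y_n(\bar z)+c+Z(z)$ when $|z|=1$.

\begin{lemma}\label{ray}
With $z=re(\theta)$, put $W=\F(z)Y_n(\bar z)$, $V=\F(z)Z(z)+c(\F(z)-1)$, and
\[
B(\theta)=\F(e(\theta))e(-n\theta)+\int_0^1(W-V)\frac{dr}r .
\]
Then for every $\theta$,
\[
n\F(e(\theta))e(-n\theta)=c+2\int_0^1\F(z)X(z)Y_n(\bar z)\frac{dr}r-\frac{B'(\theta)}{2\pi i}.
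\]
\end{lemma}

\begin{proof}
Let $D=\frac1{2\pi i}\partial_\theta$. Then $r\partial_r=D$ on holomorphic functions of $z$, and $r\partial_r=-D$ on holomorphic functions of $\bar z$. Therefore
\[
r\partial_r(W+V)=2\F(z)X(z)Y_n(\bar z)-D(W-V).
\]
Both $W$ and $V$ are smooth in $(r,\theta)$ and vanish at $r=0$. So we may integrate against $dr/r$ over $[0,1]$ and take $D$ outside the integral. The left side gives the value of $W+V$ at $r=1$, which is
\[
z^{-n}\F(z)X(z)-c=nz^{-n}\F(z)+D\big(z^{-n}\F(z)\big)-c .
\]
Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{gen}, the $n$th coefficient of $\F$ is $\sigma(n)-(\chi(n)-c)/n$. Thus $n$ times the difference to be bounded is
\[
\chi(n)-c+n\int_{\mm}\F(e(\theta))e(-n\theta)\,d\theta .
\]
Insert Lemma \ref{ray}. The constant terms give $\chi(n)-c+c|\mm|$, which has modulus at most $\kappa$. By Cauchy--Schwarz and Parseval,
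\begin{equation}\label{CS}
\int_0^1|X(z)Y_n(\bar z)|\,d\theta\le\kappa^2\sum_{k=1}^{N-1}r^{2k}.
\end{equation}
Putting $t=r^2$, we see that the triple product contributes at most $\kappa^2$ times the integral in the theorem.

If $\nu=0$ then $B'$ integrates to zero. Otherwise $\mm$ is a union of at most $\nu$ disjoint closed arcs, and we must bound $B$ at their endpoints, which lie in $\mm$. We have $Y_n(\bar z),Z(z)\ll rK(r)$ and $\F(z)-1\ll r(1+|\F(z)|)$. So by Remark 2, and since $\F_1=1$,
\[
B(\theta)\ll1+|\F(e(\theta))|+\int_0^1|\F(re(\theta))|K(r)\,dr\ll\dsum_{K\le N}|\F_K(e(\theta))| .
\]
The theorem now follows from \eqref{dyadic}.
\end{proof}

\section{Asymptotic formulae: A key proposition}

\noindent To choose the arcs we must know how large the Euler product can be at $J+1$ points at once. Write
\[
a=J+1,\qquad s=\sqrt J,\qquad\lambda=\lambda_J,\qquad\delta=\delta_J .
\]
Then
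\begin{equation}\label{consts}
m=a^2-s^2,\qquad a\lambda=s+\frac1{a+s},\qquad\delta=\frac1{2as(a+s)^4}.
\end{equation}

\begin{proposition}\label{key}
Let $\theta_0,\dots,\theta_J\in\mathbb R/\mathbb Z$ be distinct, with $\eta=\min_{i\ne j}\|\theta_i-\theta_j\|$, and put $P(k)=\sum_{j=0}^Je(k\theta_j)$. For $1/\eta\le u\le v$ we have
\[
\frac1a\sum_{u\le k<v}\frac{|P(k)|}k\le\lambda\log\frac vu+O(1).
\]
If $\eta\le1/(2m)$, or if there is no perfect difference set of order $J$, then $\lambda$ may be replaced by $\lambda-\delta$.
\end{proposition}

It is known that perfect difference sets maximize the $L^1$ norm of a sum of distinct characters; see Sanders \cite[Proposition 2.1 and Example 1]{Sanders}. Bounding $|x|$ by an even quartic, as we do below, is a device from the work of K\"onig and Tomczak-Jaegermann \cite{KT} on projection constants. What we need in addition is uniformity in the $\theta_j$, and the gap $\delta$.

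\begin{proof}
Put $A=a(a+2s)$. Expanding shows that
\[
s^2A+(3s^2+A)x^2-x^4-2s(a+s)^2x=(x-s)^2(a-x)(x+a+2s).
\]
For $0\le x\le a$ the right side is at least $(x^2-s^2)^2(a^2-x^2)/(a+s)^2$. So, with $R=(|P|^2-s^2)^2(a^2-|P|^2)$,
\begin{equation}\label{quartic}
2s(a+s)^2|P|\le s^2A+(3s^2+A)|P|^2-|P|^4-\frac R{(a+s)^2}.
\end{equation}

For a finite sum $Q(k)=\sum_\beta q_\beta e(k\beta)$, put $\langle Q\rangle_t=\sum_{\|\beta\|\le1/t}q_\beta$. By \eqref{logsum},
\[
\sum_{u\le k<v}\frac{Q(k)}k=\int_u^v\langle Q\rangle_t\frac{dt}t+O\Big(\sum_\beta|q_\beta|\Big).
\]
For $t>1/\eta$ we have $\langle|P|^2\rangle_t=a$. The coefficients of $|P|^4$ are non-negative, so the diagonal terms give $\langle|P|^4\rangle_t\ge2a^2-a$. Using $a=s^2+1$ one checks that
\[
s^2A+(3s^2+A)a-(2a^2-a)=2as(s+1)(a+s)=2as(a+s)^2\lambda .
\]
Hence \eqref{quartic} yields
\begin{equation}\label{withR}
\frac1a\sum_{u\le k<v}\frac{|P(k)|}k\le\int_u^v\big(\lambda-\delta\langle R\rangle_t\big)\frac{dt}t+O(1).
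\end{equation}
As $R$ has integer coefficients, $\langle R\rangle_t$ is a bounded integer.

Let $\D$ be the multiset of size $m$ formed by $0$ and the differences $\theta_i-\theta_j$ with $i\ne j$. Then $|P(k)|^2-s^2=\sum_{\beta\in\D}e(k\beta)$, and so $a^2-|P(k)|^2=\frac12\sum_{\beta\in\D}|e(k\beta)-1|^2$. Thus
\[
R(k)=\frac12\sum_{\beta\in\D}\Big|\sum_{\beta'\in\D}e(k(\beta'+\beta))-\sum_{\beta'\in\D}e(k\beta')\Big|^2 .
\]
Call $t$ \emph{regular} if no two elements of $\D+\D$ are at a distance lying in $(1/t,4/t]$. The other $t$ have measure $O(1)$ with respect to $dt/t$, and may be ignored in \eqref{withR}. For regular $t$, being within distance $1/t$ is an equivalence relation on $\D+\D$, which contains $\D$. Summing over its classes $\mathcal E$, and counting with multiplicity,
\[
\langle R\rangle_t=\frac12\sum_{\beta\in\D}\sum_{\mathcal E}\Big(\#\big((\D+\beta)\cap\mathcal E\big)-\#(\D\cap\mathcal E)\Big)^2\ge0 .
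\]
This proves the first assertion. For the second, suppose that $\langle R\rangle_t=0$ for some regular $t>1/\eta$. It suffices to show that a perfect difference set exists and that $\eta>1/(2m)$.

For each $\beta\in\D$, the multisets $\D+\beta$ and $\D$ meet every class equally often. Pairing their elements and adding gives $\|m\beta\|\le m/t$. So there are integers $b_j$ with $\|\theta_j-\theta_0-b_j/m\|\le1/t$, and then
\begin{equation}\label{near}
\|\theta_i-\theta_j-(b_i-b_j)/m\|\le2/t .
\end{equation}
Since $t>1/\eta$, the multiset $\D+\beta$ meets the class of $\beta$ exactly once, and hence so does $\D$. Thus the $m$ elements of $\D$ are pairwise inequivalent, and so are more than $4/t$ apart. By \eqref{near}, the $m-1$ differences $b_i-b_j$ with $i\neq j$ are distinct and non-zero modulo $m$. The $b_j$ therefore form a perfect difference set. Finally $\eta>4/t$, so \eqref{near} gives $\eta\ge1/m-2/t>1/m-\eta/2$, whence $\eta>1/(2m)$.
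\end{proof}

\section{Asymptotic formulae: Proofs of Theorems \ref{main} and \ref{wirsing}}

\subsection{Choosing the arcs}

We prove Theorem \ref{main} together with Theorem \ref{sharp}(ii). The arcs are centred at successive maxima, in the spirit of \cite{Sound}. To avoid losing a logarithm we maximize over all truncations at once, with a weight that favours the short ones. Put
\[
G(\theta)=\max_K|\F_K(e(\theta))|\,(N/K)^{\kappa\delta},
\]
where $K$ runs over the powers of $2$ with $1\le K\le N$.

Choose $\theta_1,\dots,\theta_J$ in turn, each maximizing $G$ among the points at distance at least $1/y$ from those already chosen. Let $\MM$ be the union of the arcs $\|\theta-\theta_j\|<1/y$. If at some stage these cover the circle, then the error in \eqref{asymp} is at most $\kappa/n$ and we are done. Otherwise let $\theta_0$ maximize $G$ on the complement $\mm$. Then
\[
\dsum_{K\le N}\max_{\theta\in\mm}|\F_K(e(\theta))|\le G(\theta_0)\dsum_{K\le N}(K/N)^{\kappa\delta}\ll G(\theta_0).
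\]
By Theorem \ref{local} and \eqref{dyadic}, and since $G\ge1$, the error in \eqref{asymp} is $\ll G(\theta_0)/n$.

The points $\theta_0,\dots,\theta_J$ have least distance $\eta\ge1/y$, and $G(\theta_0)\le G(\theta_j)$ for all $j$. Let $K_j$ attain the maximum in $G(\theta_j)$, and put $\mathcal A(k)=\{j:k<K_j\}$. Adding the logarithms of the $G(\theta_j)$ gives
\begin{equation}\label{active}
\frac a\kappa\log G(\theta_0)\le\sum_{k<N}\frac1k\Big(\Big|\sum_{j\in\mathcal A(k)}e(k\theta_j)\Big|+\delta\big(a-\#\mathcal A(k)\big)\Big)+O(1).
\end{equation}
The terms with $k<1/\eta$ contribute at most $a\log(1/\eta)+O(1)$. The rest of the range splits into at most $a+1$ intervals $[u,v)$ on which $\mathcal A(k)$ is constant. Where $\#\mathcal A(k)=a$ we apply Proposition \ref{key}. Elsewhere $\#\mathcal A(k)\le s^2$. The inequality $x\le\frac12(s+x^2/s)$ and \eqref{logsum} then bound the contribution by $(s+a\delta)\log(v/u)+O(1)$, and \eqref{consts} gives $s+a\delta\le a(\lambda-\delta)$.

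If $\eta\le1/(2m)$, or if there is no perfect difference set of order $J$, we conclude that
\[
G(\theta_0)\ll\eta^{-\kappa}(N\eta)^{\kappa(\lambda-\delta)}\le y^\kappa(N/y)^{\kappa(\lambda-\delta)} .
\]
In the remaining case $\eta>1/(2m)$, and $G(\theta_0)\ll\eta^{-\kappa}(N\eta)^{\kappa\lambda}\ll N^{\kappa\lambda}$. This proves both results. \qed

\subsection{Evaluating the main terms}

We now prove the formula in Theorem \ref{wirsing}. In this subsection implied constants may depend on $f$ and the $\theta_j$. Fix $\epsilon>0$ with $\re\alpha_j>\kappa\lambda+\epsilon$ for all $j$. Partial summation gives, for $1\le u\le v$,
\begin{equation}\label{peak}
\re\sum_{u\le k<v}\frac{\chi(k)e(k\theta_j)}k\ge(\kappa\lambda+\epsilon)\log\frac vu-O(1).
\end{equation}

Let $\theta$ be at distance $d>0$ from the nearest of the points, say $\theta_i$. The least distance among $\theta,\theta_1,\dots,\theta_J$ is $\asymp d$. Apply Proposition \ref{key} to these points, and subtract \eqref{peak} for each $j$. For $K\ge1/d$ this gives
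\[
\re\sum_{1/d\le k<K}\frac{\chi(k)e(k\theta)}k\le\kappa\lambda\log(Kd)+O(1).
\]
For $K\le1/d$ we have $|\F_K(e(\theta))|\asymp|\F_K(e(\theta_i))|$. Using \eqref{peak} twice more, we find that for all $1\le K\le n$
\[
|\F_K(e(\theta))|\ll(Kd)^{-\epsilon}|\F_K(e(\theta_i))|\ll(nd)^{-\epsilon}(K/n)^{\kappa\lambda}H_n ,
\]
where $H_n=\max_j|\F_n(e(\theta_j))|$ tends to infinity.

Fix $U\ge1$, and apply Theorem \ref{local} and \eqref{dyadic} with $N=n$ and the arcs $\|\theta-\theta_j\|<U/n$. The error is $\ll(U^{-\epsilon}H_n+1)/n$. By partial summation, uniformly for $|x|\le U$,
\[
\sum_{k<n}\chi(k)e(k\theta_j)\frac{e(kx/n)-1}k\longrightarrow\alpha_j\psi(x),\qquad\psi(x)=\int_0^1\frac{e(xt)-1}t\,dt .
\]
Writing $I_U(\alpha)=\int_{-U}^Ue^{\alpha\psi(x)}e(-x)\,dx$, we obtain
\[
n\sigma(n)=\sum_{j=1}^JI_U(\alpha_j)\F_n(e(\theta_j))e(-n\theta_j)+O(U^{-\epsilon}H_n)+o(H_n).
\]
To evaluate $I_U(\alpha)$, carry out the same computation for Example 4, with one arc about $0$ and with \eqref{model} off that arc. Dividing by $\F_n(1)$ and letting $n\to\infty$ gives
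\[
\frac{e^{-\gamma\alpha}}{\Gamma(\alpha)}=I_U(\alpha)+O_\alpha\big(U^{-\frac12\re\alpha}\big).
\]
Since $U$ may be arbitrarily large, the formula follows. \qed

\section{Lipschitz estimates: Proof of Theorem \ref{lip}}

\noindent Here we prove \eqref{Lsize} and \eqref{lipupper}; the matching examples are in Section \ref{final}. Write $L=L(n,\ell)$. As in \cite[Section 5]{GHSff}, we start from the Fourier series
\[
|\cos\pi x|=\frac2\pi+\sum_{j\ge1}(-1)^{j+1}w_j\cos2\pi jx,\qquad w_j=\frac4{\pi(4j^2-1)} .
\]
Together with \eqref{logsum}, it gives for $1\le u\le v$
\begin{equation}\label{mu}
\frac1\kappa\log\frac{\Pi_v(\alpha)}{\Pi_u(\alpha)}=\int_u^v\mu(t)\frac{dt}t+O(1),\qquad
\mu(t)=\frac2\pi+\sum_{\substack{j\ge1\\ \|j\alpha\|\le1/t}}(-1)^{j+1}w_j .
\end{equation}
The mean of $|\cos(\pi k/d)|$ over $k$ is $c_d=\frac2\pi+\sum_{d\mid j}(-1)^{j+1}w_j$. This is less than $\frac2\pi$ for even $d$, and equals $1/(d\sin\frac\pi{2d})>\frac2\pi$ for odd $d$.

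\subsection{The size of $L(n,\ell)$}

Taking $\alpha=1/(2n)$ gives $L\gg\ell n^{\kappa-1}$. Taking $\alpha=1/(2\ell+1)$ gives $\|\ell\alpha\|\ge\frac13$ and $\Pi_n(\alpha)\gg\ell^\kappa(n/\ell)^{2\kappa/\pi}$. These prove the lower bound in \eqref{Lsize}.

For the upper bound we may assume that $n$ is large. Put $Q=\lceil\log n\rceil$, and choose a reduced fraction $b/d$ with $d\le2Q$ and $|\alpha-b/d|\le1/(2dQ)$. Let $T=\min(n,1/\|d\alpha\|)$, so that $T\ge d$. Apply \eqref{mu} on $[2d,n]$. The terms $j>Q$ contribute $O(1)$. If $j\le Q$ and $d\nmid j$, then $\|j\alpha\|\ge1/(2d)$, and $j$ contributes nothing. If $j\le Q$ and $d\mid j$, then $\|j\alpha\|=(j/d)\|d\alpha\|$, and $j$ contributes $(-1)^{j+1}w_j\big(\log(T/d)+O(\log(2j/d))\big)$. As $\Pi_{2d}(\alpha)\ll d^\kappa$, we get
\begin{equation}\label{Pi}
\Pi_n(\alpha)^{1/\kappa}\ll d\,(n/d)^{2/\pi}(T/d)^{c_d-2/\pi}.
\end{equation}

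If $d\mid\ell$ then $\|\ell\alpha\|\le\min(1,\ell/T)\le(\ell/T)^\rho$. Since $c_d\le1$, \eqref{Pi} gives $\Pi_n(\alpha)\ll n^\kappa(T/n)^\rho$. The product is $\ll n^\kappa(\ell/n)^\rho$, as required.

Otherwise $d$ is even, or $d$ is odd and $h\le d\le2Q$. For real $x\ge1$ put
\[
\phi(x)=x^{1-2/\pi}n^{1/(x\sin(\pi/2x))}.
\]
By \eqref{Pi}, $\Pi_n(\alpha)^{1/\kappa}$ is $\ll\phi(2Q)$ for even $d$, and $\ll\phi(d)$ for odd $d$. The Taylor coefficients of $x/\sin x$ are non-negative, so $\log\phi$ is a convex function of $\log x$. In both cases, therefore, $\Pi_n(\alpha)^{1/\kappa}\ll\phi(h)+\phi(2Q)$. Now
\[
\phi(h)\asymp n(h/n)^{1-c_h},\qquad\phi(2Q)\asymp n(Q/n)^{1-2/\pi}.
\]
If $\ell\ge Q$, then $\phi(2Q)^\kappa\ll n^\kappa(\ell/n)^\rho$. If $\ell<Q$, then $h\ll\log2\ell\ll\log\log n$, and $c_h-\frac2\pi\gg h^{-2}$ gives $\phi(2Q)\ll\phi(h)$. This proves \eqref{Lsize}.

\subsection{Removing the logarithm}

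The logarithm in \eqref{oldlip} comes from using the same bound on every circle $|z|=r$. The next lemma shows that the bound improves geometrically as one moves inwards.

\begin{lemma}\label{inward}
Suppose that $|\F_n(e(\theta))|$ is largest at $\theta=0$. Let $z=re(\alpha)$ with $0\le r\le1$, and put $K=\min(n,1/(1-r))$. Then
\[
\F_n(z)\ll(n/K)^{\kappa/2}\,\Pi_K(\alpha)\ll(K/n)^{4\kappa/(15\pi)}\,\Pi_n(\alpha)+n^{\kappa/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{radius}, $\F_n(z)\ll|\F_K(e(\alpha))|$. By the maximum principle and \eqref{growth}, we also have $|\F_n(z)|\le|\F_n(1)|\ll(n/K)^\kappa|\F_K(1)|$. Multiply these bounds. Since $|1+e(k\alpha)|=2|\cos\pi k\alpha|$, we have $|\F_K(1)\F_K(e(\alpha))|\le\Pi_K(\alpha)^2$, and the first estimate follows.

Evaluating the Fourier series at $0$ and $\frac12$ shows that $\sum_{2\mid j}w_j=\frac2\pi-\frac12$. Hence
\[
\mu(t)=\frac12+\sum_{\substack{j\text{ odd}\\ \|j\alpha\|\le1/t}}w_j+\sum_{\substack{j\text{ even}\\ \|j\alpha\|>1/t}}w_j .
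\]
So $\mu(t)\ge\frac12+\frac4{15\pi}$ unless $\|2\alpha\|\le1/t<\|\alpha\|$. If no $t\in[K,n]$ is exceptional in this way, then \eqref{mu} gives the second estimate. Otherwise $\|\alpha-\frac12\|\le1/K$. In that case $\Pi_K(\alpha)\asymp\Pi_K(\frac12)\asymp K^{\kappa/2}$, and the second estimate holds again.
\end{proof}

\begin{proof}[Proof of \eqref{lipupper}]
By Remark 1 we may assume that $\theta=0$. Take $N=2n+1$, so that $|\F_N|\asymp|\F_n|$ on the unit disc. Integrate Lemma \ref{ray} over the whole circle, for $n+\ell$ and for $n$, and subtract. We have
\[
Y_{n+\ell}(\bar z)-Y_n(\bar z)=(\bar z^\ell-1)Y_n(\bar z)+\sum_{j=1}^\ell\chi(n+\ell-j)\bar z^j .
\]
Since $2\int_0^1\int_0^1z\F_N'(z)\bar z^j\,d\theta\,\frac{dr}r=\sigma(j)$, the sum over $j$ contributes $O(\ell^\kappa)$. Using \eqref{CS} and $\sigma(n+\ell)\ll n^{\kappa-1}$, we obtain
\[
n|\sigma(n+\ell)-\sigma(n)|\ll\ell^\kappa+\ell n^{\kappa-1}+\int_0^1\max_{|z|=r}|(1-z^\ell)\F_n(z)|\,\min\Big(n,\frac1{1-r}\Big)dr .
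\]
In the notation of Lemma \ref{inward}, $1-z^\ell\ll\|\ell\alpha\|+\min(1,\ell/K)$. That lemma and the bound $\Pi_K(\alpha)\ll K^\kappa$ give
\[
(1-z^\ell)\F_n(z)\ll(K/n)^{4\kappa/(15\pi)}L+n^{\kappa/2}+(\ell/K)^\rho(nK)^{\kappa/2}.
\]
As in Remark 2, the integral is bounded by the sum of this over powers of two $K\le n$. Since $\rho<\kappa/2$, we find that
\[
n|\sigma(n+\ell)-\sigma(n)|\ll L+\ell^\kappa+\ell n^{\kappa-1}+n^{\kappa/2}\log n+n^\kappa(\ell/n)^\rho .
\]
Each term after the first is $\ll n^\kappa(\ell/n)^\rho$, which is $\ll L$ by \eqref{Lsize}.
\end{proof}

\section{Final examples}\label{final}

\subsection{Perfect difference sets}

We prove Theorem \ref{sharp}(i) and the last assertion of Theorem \ref{wirsing}. Let $b_0,\dots,b_J$ be a perfect difference set, and put $P(k)=\sum_je(kb_j/m)$. Then $P(k)=a$ if $m\mid k$, and $|P(k)|=s$ otherwise. Take
\[
\chi(k)=\kappa\frac{\overline{P(k)}}{|P(k)|}=\frac\kappa s\Big(\overline{P(k)}-(a-s)\mathbf 1_{m\mid k}\Big).
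\]
For each $0\le j\le J$, the periodic sequence $\chi(k)e(kb_j/m)$ has mean
\[
\frac\kappa s\Big(1-\frac{a-s}m\Big)=\frac\kappa s\Big(1-\frac1{a+s}\Big)=\kappa\lambda_J .
\]
By periodicity, $n^{-\kappa\lambda_J}\F_n(e(b_j/m))$ tends to a non-zero limit. As $\lambda_J>\lambda_{J+1}$, the formula of Theorem \ref{wirsing} applies to all $J+1$ points, and gives
\begin{equation}\label{singer}
\sigma(n)=n^{\kappa\lambda_J-1}\Big(\sum_{j=0}^JC_je(-nb_j/m)+o(1)\Big),\qquad\text{with all }C_j\ne0 .
\end{equation}
In particular the formula fails for the $J$ points $b_1/m,\dots,b_J/m$, at each of which the mean is $\kappa\lambda_J$.

Now let $\MM$ be as in Theorem \ref{sharp}(i). Each of its arcs is at distance less than $1/(4m)$ from at most one multiple of $1/m$. So some $b_j/m$ is at distance at least $1/(4m)$ from $\MM$. Fix a smooth function $\Phi\ge0$, supported in $[\frac12,1]$ and not identically zero, and consider
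\[
\sum_n\Phi(n/N)e(nb_j/m)\Big(\sigma(n)-\int_{\MM}\F_N(e(\theta))e(-n\theta)\,d\theta\Big).
\]
By Poisson summation, $\sum_n\Phi(n/N)e(n\xi)\ll N^{-\kappa}$ when $\|\xi\|\ge1/(4m)$. As $\F_N(e(\theta))\ll N^\kappa$, the integrals contribute $O(1)$. By \eqref{singer}, the terms $\sigma(n)$ contribute
\[
\Big(C_j\int\Phi(x)x^{\kappa\lambda_J-1}dx+o(1)\Big)N^{\kappa\lambda_J}.
\]
Theorem \ref{sharp}(i) follows. \qed

\subsection{The Lipschitz bound is attained for every $n$ and $\ell$}

It suffices to find two functions with the same $\sigma(n)$, whose values of $|\sigma(n+\ell)|$ differ by $\gg L/n$. Let $\epsilon>0$ be a small constant depending on $\kappa$, to be chosen below.

Suppose first that $\ell>n/2$ or $n<1/\epsilon$, so that $L\ll n^\kappa\ll\ell^\kappa$. Take $\chi(k)=\kappa$ for $k\le n$, and for $k>n$ take $\chi$ to be identically $0$ or identically $\kappa$. The two values of $\sigma(n+\ell)$ are non-negative, and differ by at least $\frac\kappa{2n}\sum_{0\le j<\ell}\binom{j+\kappa-1}j\gg\ell^\kappa/n$.

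Now suppose that $\ell\le n/2$ and $\epsilon n\ge1$, and put $N=n+\ell$. Let $\alpha$ attain the maximum defining $L$. We begin with the extremal sequence from \cite[Lemma 5.1]{GHSff}, truncated: put
\[
\chi_0(k)=\kappa\,e(-k\alpha/2)\operatorname{sign}(\cos\pi k\alpha)\quad\text{for }k<\epsilon n,
\]
and $\chi_0(k)=0$ otherwise. Let $E(z)=\sum_j\sigma_0(j)z^j$ be the corresponding series \eqref{gen}. Until $\epsilon$ is fixed, implied constants are independent of it. We have
\[
|E(1)|=|E(e(\alpha))|=\Pi_{\epsilon n}(\alpha)\gg\epsilon^\kappa\Pi_n(\alpha).
\]

For a unit vector $(u,v)\in\mathbb C^2$, write $H(z)=(u+vz^\ell)E(z)=\sum_j\tau(j)z^j$ and $S=\sum_j|\tau(j)|$. One of $|u+v|$ and $|u+ve(\ell\alpha)|$ is $\gg\|\ell\alpha\|$. Evaluating $H$ at $1$ and $e(\alpha)$ therefore gives
\begin{equation}\label{S}
S\gg\epsilon^\kappa L\gg\epsilon^\kappa\ell n^{\kappa-1}.
\end{equation}
Comparing coefficients in $zH'(z)=H(z)\sum_k\chi_0(k)z^k+\ell vz^\ell E(z)$, and noting that $N/2-\ell\ge n/4$, we get
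\[
\frac N2\sum_{j\ge N/2}|\tau(j)|\le\kappa\epsilon nS+\ell\sum_{j\ge n/4}|\sigma_0(j)| .
\]
By Rankin's trick the last sum is at most
\[
e^{-1/(4\epsilon)}\exp\Big(\kappa\sum_{k<\epsilon n}\frac{e^{k/(\epsilon n)}}k\Big)\ll e^{-1/(4\epsilon)}(\epsilon n)^\kappa .
\]
With \eqref{S}, this shows that $\sum_{j\ge N/2}|\tau(j)|\ll(\epsilon+e^{-1/(4\epsilon)})S$. Fixing $\epsilon<\frac12$ small enough, we deduce that $\sum_{j<N/2}|\tau(j)|\ge S/2\gg L$, uniformly in $(u,v)$.

Finally, alter $\chi_0$ by putting $\chi(k)=kg(k)$ for $N/2<k\le N$, where the $g(k)$ are arbitrary complex numbers with $|g(k)|\le\kappa/N$. Any two such $k$ have sum greater than $N$. So the vector
\[
(\xi_1,\xi_2)=\big(\sigma(N)-\sigma_0(N),\ \sigma(n)-\sigma_0(n)\big)
\]
depends linearly on $g$, and $u\xi_1+v\xi_2=\sum_kg(k)\tau(N-k)$. As $g$ varies, these vectors fill a compact convex set. On it, $\re(u\xi_1+v\xi_2)$ has maximum $\frac\kappa N\sum_{j<N/2}|\tau(j)|\gg L/n$ for every unit vector $(u,v)$. The set therefore contains a ball of radius $\gg L/n$ about the origin. We may thus keep $\sigma(n)$ fixed while $\sigma(n+\ell)$ ranges over a disc of radius $\gg L/n$. This supplies the two functions, and completes the proof of Theorem \ref{lip}. \qed

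\begin{thebibliography}{99}

\bibitem{Afshar} A. Afshar, \emph{A note on Hal\'asz's theorem in $\mathbb F_q[t]$}, 2019.

\bibitem{BGS} A. Balog, A. Granville and K. Soundararajan, \emph{Multiplicative functions in arithmetic progressions}, Ann. Math. Qu\'e. 37 (2013); arXiv:math/0702389.

\bibitem{GHSff} A. Granville, A. J. Harper and K. Soundararajan, \emph{Mean values of multiplicative functions over function fields}, Res. Number Theory 1 (2015); arXiv:1504.05409.

\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. 155 (2019); arXiv:1706.03749.

\bibitem{GSDecay} A. Granville and K. Soundararajan, \emph{Decay of mean values of multiplicative functions}, Canad. J. Math. 55 (2003), 1191--1230.

\bibitem{Halasz} G. Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math. Acad. Sci. Hungar. 19 (1968), 365--403.

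\bibitem{KM} O. Klurman and A. P. Mangerel, \emph{A Hal\'asz-type asymptotic formula for logarithmic means and its consequences}, arXiv:2604.06848.

\bibitem{KT} H. K\"onig and N. Tomczak-Jaegermann, \emph{Norms of minimal projections}, J. Funct. Anal. 119 (1994), 253--280.

\bibitem{Peluse} S. Peluse, \emph{An asymptotic version of the prime power conjecture for perfect difference sets}, Math. Ann. 380 (2021).

\bibitem{Sanders} T. Sanders, \emph{The Wiener norm of lifts of dense Sidon sets}, arXiv:2609.31335.

\bibitem{Singer} J. Singer, \emph{A theorem in finite projective geometry and some applications to number theory}, Trans. Amer. Math. Soc. 43 (1938), 377--385.

\bibitem{Sound} K. Soundararajan, \emph{Weak subconvexity for central values of $L$-functions}, Ann. of Math. 172 (2010), 1469--1498.

\bibitem{Wirsing} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen II}, Acta Math. Acad. Sci. Hungar. 18 (1967), 411--467.

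\end{thebibliography}

\end{document}
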